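\documentclass{amsart}
\usepackage[all]{xy}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ca}{{\mathcal A}}
\newcommand{\cb}{{\mathcal B}}
\newcommand{\cc}{{\mathcal C}}
\newcommand{\cd}{{\mathcal D}}
\newcommand{\cp}{{\mathcal P}}
\newcommand{\ct}{{\mathcal T}}
\newcommand{\cw}{{\mathcal W}}
\newcommand{\cx}{{\mathcal X}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\Ho}{\mathsf{Ho}}
\newcommand{\dgcat}{\mathsf{dgcat}}

\begin{document}

\title[The $k$-invariant theorem for dg categories]{A short proof of the $k$-invariant theorem for DG categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

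\begin{abstract}
Tabuada proved that the $(n+1)$st Postnikov section of a homologically connective dg category is the homotopy fiber of its $n$th $k$-invariant. We give a short proof, over any commutative ring and for the original models and maps. The $k$-invariant is the derivation $f\mapsto[df]$. Its kernel differs from the $n$th section in a single degree, so its homology can be read off directly. The rigidification theorem then follows by lifting one homotopy at each stage.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
In a differential graded (=dg) category $\ca$ over a commutative ring $R$, the morphisms between two objects form a complex of $R$-modules; see \cite{Keller} for a survey. When these complexes have no negative homology, $\ca$ can be rebuilt from its homotopy category $\HH_0(\ca)$ by adding one homology group at a time.

Tabuada \cite{Tabuada} made this precise, using the model structure of \cite{CRAS}~\cite{These}. In this article we give a simpler proof of his main theorem. The only results we import are the existence of that model structure and textbook facts on model categories. They are stated in section~\ref{prelim}.

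\vspace{0.2cm}

{\bf Postnikov towers:} One may assume that $\ca$ vanishes in negative degrees. Its $n$th Postnikov section then has two models: the truncation $\PP_n(\ca)=\tau_{\leq n}\ca$, and the dg category $P_n(\ca)$ obtained by freely killing all cycles of degree $>n$. We need two properties of the latter: it coincides with $\ca$ up to degree $n+1$, and it has no homology above degree $n$ (lemma~\ref{big}).

\vspace{0.2cm}

{\bf $k$-invariants:} By the first property, the boundary of a morphism $f$ of degree $n+2$ in $P_n(\ca)$ is a cycle of $\ca$. We can therefore set
$$\delta(f)=[df]\in\HH_{n+1}(\ca)\,.$$
This is a derivation, and the associated dg functor $\gamma_n$ is equal to the one constructed by induction in \cite{Tabuada} (remark~\ref{same}).

\begin{theorem}[see \ref{main}]
For every homologically connective dg category $\ca$ and every $n\geq0$,
$$P_{n+1}(\ca)\longrightarrow P_n(\ca)\stackrel{\gamma_n}{\longrightarrow}\PP_n(\ca)\ltimes\HH_{n+1}(\ca)[n+2]$$
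is a homotopy fiber sequence in $\Ho(\dgcat\downarrow\PP_n(\ca))$.
\end{theorem}

The fiber is $\ker\delta$. In degree $n+1$ its boundaries are those of $\ca$, by the definition of $\delta$. In higher degrees its cycles and boundaries are those of $P_n(\ca)$. So it has the homology of $\ca$ up to degree $n+1$ and none above, and this is the whole computation. It replaces the cell-by-cell induction of \cite{Tabuada}, which follows the fiber through each pushout by means of Drinfeld's description of morphisms as words \cite[3.1]{Drinfeld}, and then passes to a filtered colimit.

The shortest other proof that we know of a statement of this type uses a mapping cone. It is written for dg algebras by Booth \cite[\S2.7]{Booth}, following Pridham \cite[proof of 1.45]{Pridham}; compare \cite[\S3.3]{EP}. One puts a product on the cone of $\HH_{n+1}(\ca)[n+1]\to\tau_{\leq n+1}\ca$, shows that the result is a model of $\tau_{\leq n}\ca$, and computes the fiber of a derivation on this model. To reach the theorem above, one must then compare the model and its derivation with $P_n(\ca)$ and $\gamma_n$. Of these four steps we keep only the third, which the formula for $\delta$ lets us carry out on $P_n(\ca)$ itself. For analogous theorems in other settings, proved with a Blakers--Massey theorem, spectral sequences or tangent $\infty$-categories, see \cite{DSring}~\cite{HNP}~\cite[\S7.4.1]{Lurie}~\cite{PV}.

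\vspace{0.2cm}

{\bf Obstruction theory:} The same computation gives a trivial fibration from $\ker\delta$ onto $\PP_{n+1}(\ca)$. From it we deduce that a dg functor $F_n:\cb\to\PP_n(\ca)$ with cofibrant source lifts to $\PP_{n+1}(\ca)$ exactly when its obstruction class $\omega_n(F_n)$ vanishes (proposition~\ref{step}). This recovers the rigidification theorem of \cite{Tabuada}.

\begin{theorem}[see \ref{final}]
A dg functor $F_0:\cb\to\HH_0(\ca)$ with cofibrant source lifts to $\ca$ if the successive classes $\omega_n(F_n)$, $n\geq0$, all vanish.
\end{theorem}

\section{Acknowledgements}
The theorems and the objects they concern are due to Tabuada \cite{Tabuada}. The one-object case of the main theorem appears earlier in Dugger--Shipley \cite[\S3]{DSdga}. Both papers define $\gamma_n$ on generators and reduce to the strict fiber by noting that $\gamma_n$ is a fibration, and we take this reduction from them. Dugger and Shipley leave to the reader the two points proved here in section~\ref{kinv}, namely that $\gamma_n$ is multiplicative and that the fiber has the right homology.

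The formula $\delta(f)=[df]$ is the linear form of a classical simplicial recipe, which sends an $(n+2)$-simplex of a coskeleton to the homotopy class of its boundary. See \cite[2.15]{BJT} for this recipe, and \cite{DKS} for $k$-invariants of simplicial categories. Our contribution is to apply it directly to $P_n(\ca)$, which removes the need for both the induction and the auxiliary cone.

\section{Preliminaries}\label{prelim}
We fix a commutative ring $R$ and write $\dgcat$ for the category of small dg categories over $R$. Differentials lower the degree by one. No flatness hypothesis is made.

\begin{notation}
For a dg category $\cc$ we abbreviate $\cc(x,y)_j$ to $\cc_j$ and $\HH_j(\cc(x,y))$ to $\HH_j(\cc)$. Assertions about these modules are meant for every pair of objects $x,y$. As usual, $\HH_0(\cc)$ also denotes the homotopy category.
\end{notation}

\begin{definition}
A dg category $\cc$ is {\em positively graded} if $\cc_j=0$ for $j<0$, and {\em homologically connective} if $\HH_j(\cc)=0$ for $j<0$.
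\end{definition}

In a positively graded dg category, all morphisms of degree $0$ are cycles. We use the following three standard facts.

\begin{itemize}
\item[(M1)] (\cite{CRAS}, \cite[1.8, 1.13]{These}) There is a model structure on $\dgcat$ in which every object is fibrant. Its weak equivalences are the {\em quasi-equivalences}, the dg functors inducing quasi-isomorphisms on morphism complexes and an equivalence on $\HH_0$. A dg functor $F:\cc\to\cd$ is a fibration if and only if it is surjective on morphism complexes and every degree $0$ cycle $Fx\to y$ invertible in $\HH_0(\cd)$ is the image of a degree $0$ cycle $x\to x'$ invertible in $\HH_0(\cc)$.

\item[(M2)] (\cite[7.6.5, 13.1.3, 13.3.8]{Hirschhorn}) The category $\dgcat\downarrow\ct$ of dg categories over $\ct$ is a model category, with weak equivalences, fibrations and cofibrations detected in $\dgcat$. Both categories are right proper, so in both a pullback along a fibration is a homotopy pullback.

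\item[(M3)] (\cite[\S1.2]{Hovey}) In a model category, two maps $u,v$ from a cofibrant object $B$ to a fibrant object $X$ agree in the homotopy category if and only if $u=Ki_0$ and $v=Ki_1$ for some map $K:I(B)\to X$ out of a cylinder object. The inclusions $i_0,i_1:B\to I(B)$ are trivial cofibrations.
\end{itemize}

\begin{lemma}\label{fib}
Let $F:\cc\to\cd$ be a dg functor between positively graded dg categories. If $F$ is the identity on objects, surjective on morphism complexes and bijective on $\HH_0$, then it is a fibration.
\end{lemma}
\begin{proof}
Let $v$ be a degree $0$ morphism invertible in $\HH_0(\cd)$. Any degree $0$ preimage of $v$ is a cycle, and it is invertible in $\HH_0(\cc)\cong\HH_0(\cd)$.
\end{proof}

\begin{remark}\label{connective}
The cycles of degree $0$ and the morphisms of positive degree of a dg category $\ca$ span a dg subcategory $\tau_{\geq0}\ca$. If $\ca$ is homologically connective, the inclusion $\tau_{\geq0}\ca\subset\ca$ is a quasi-equivalence. As in \cite{Tabuada}, the Postnikov towers, $k$-invariants and lifting problems of $\ca$ are then {\em defined} to be those of $\tau_{\geq0}\ca$.
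\end{remark}

Accordingly, $\ca$ denotes from now on a positively graded dg category, and $n\geq0$.

\section{Postnikov towers}
We recall the two models of the Postnikov tower and prove the few facts about them that we need.

\subsection{Small model}\label{small}
Let $\cc$ be positively graded. Since its morphisms of degree $0$ are cycles,
$$d\cc_{n+1}\oplus\cc_{n+1}\oplus\cc_{n+2}\oplus\cdots$$
is a dg ideal. The quotient is denoted by $\tau_{\leq n}\cc$. The projection $\cc\to\tau_{\leq n}\cc$ is bijective on $\HH_j$ for $j\leq n$, and its target vanishes above degree $n$. Together with lemma~\ref{fib}, this gives:

\begin{lemma}\label{trunc}
If $\cc$ is positively graded and $\HH_j(\cc)=0$ for $j>n$, then the projection $\cc\to\tau_{\leq n}\cc$ is a trivial fibration. \qed
\end{lemma}

The {\em small model} is the tower of quotients $\PP_n(\ca)=\tau_{\leq n}\ca$. Its bottom is $\PP_0(\ca)=\HH_0(\ca)$. Its limit is $\ca$, because $\PP_n(\ca)_j=\ca_j$ for $n>j$.

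\subsection{Big model}
Put $P_n(\ca)^0=\ca$. Form $P_n(\ca)^{i+1}$ from $P_n(\ca)^i$ as follows: for every $m>n$ and every cycle $z:x\to y$ of degree $m$, freely adjoin to the underlying graded category a morphism $h_z:x\to y$ of degree $m+1$, and extend the differential by $dh_z=z$ and the Leibniz rule. The {\em Big model} is
$$P_n(\ca)=\operatorname{colim}_i P_n(\ca)^i\,.$$
This is the small object argument of \cite[\S4.2]{Tabuada}, written with generators. The tower map
$$q:P_{n+1}(\ca)\longrightarrow P_n(\ca)$$
is the identity on $\ca$ and sends $h_z$ to $h_{q(z)}$ at each stage.

\begin{lemma}\label{big}
The dg category $P_n(\ca)$ contains $\ca$ as a dg subcategory with the same objects, and:
\begin{itemize}
\item[(a)] $P_n(\ca)_j=\ca_j$ for $j\leq n+1$;
\item[(b)] $\HH_j(P_n(\ca))=0$ for $j>n$.
\end{itemize}
\end{lemma}
\begin{proof}
Sending every $h_z$ to $0$ defines a retraction of graded categories, so $\ca\to P_n(\ca)$ is injective. Each $h_z$ has degree at least $n+2$, and $\ca$ is positively graded. Hence any composite involving some $h_z$ has degree at least $n+2$, which proves (a). A cycle of degree $>n$ appears at some finite stage and bounds at the next one, which proves (b).
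\end{proof}

By (a), $P_n(\ca)$ is positively graded and $\tau_{\leq n}P_n(\ca)=\PP_n(\ca)$. By (b) and lemma~\ref{trunc}, the projection
$$M_n:P_n(\ca)\longrightarrow\PP_n(\ca)$$
is a trivial fibration.

\section{$k$-invariants}\label{kinv}
In this section we write down the $k$-invariant and compute its fiber. We abbreviate $P_n(\ca)$ to $\cp$.

Let $\HH_{n+1}(\ca)[n+2]$ be the $\HH_0(\ca)$-bimodule $\HH_{n+1}(\ca)$, placed in degree $n+2$ with zero differential. It is a $\PP_n(\ca)$-bimodule through the projection $\PP_n(\ca)\to\HH_0(\ca)$. The {\em square zero extension}
$$E_n(\ca)=\PP_n(\ca)\ltimes\HH_{n+1}(\ca)[n+2]$$
has the objects of $\ca$, the morphism complexes $\PP_n(\ca)\oplus\HH_{n+1}(\ca)[n+2]$, and the composition $(a,u)(b,v)=(ab,\,ub+av)$. Its projection to $\PP_n(\ca)$ is a fibration by lemma~\ref{fib}. The section $s:a\mapsto(a,0)$ is a base point of $E_n(\ca)$ in $\dgcat\downarrow\PP_n(\ca)$, and {\em homotopy fiber} means homotopy pullback along $s$.

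\begin{definition}\label{gamma}
If $f\in\cp_{n+2}$, then $df$ is a cycle in $\cp_{n+1}=\ca_{n+1}$. Define the degree-preserving linear map $\delta:\cp\to\HH_{n+1}(\ca)[n+2]$ by
$$\delta(f)=[df]\qquad\text{for }f\in\cp_{n+2}\,,$$
and by zero in all other degrees. Put
$$\gamma_n=(M_n,\delta):P_n(\ca)\longrightarrow E_n(\ca)\,.$$
\end{definition}

The class $[df]$ is taken in the homology of $\ca$, so $\delta$ vanishes on $\ca$.

\begin{proposition}\label{functor}
The map $\gamma_n$ is a dg functor over $\PP_n(\ca)$, and it is a fibration.
\end{proposition}
\begin{proof}
The map $\delta$ vanishes on identities, and it is a chain map because $d^2=0$. For $\gamma_n$ to be a dg functor it remains to check that
$$\delta(fg)=\delta(f)M_n(g)+M_n(f)\delta(g)$$
for composable homogeneous $f,g$. Only the case $|f|+|g|=n+2$ matters. If both degrees are at most $n+1$, then $f$, $g$ and $fg$ lie in $\ca$, and both sides vanish. Otherwise one factor has degree $0$ and is a cycle of $\ca$. The identity then follows from $d(fg)=(df)g$ if $|g|=0$, and from $d(fg)=f\,dg$ if $|f|=0$.

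In degrees other than $n+2$, the map $\gamma_n$ is $M_n$. So it is surjective in those degrees and bijective on $\HH_0$. In degree $n+2$ it is $\delta$, which is surjective because every cycle of $\ca_{n+1}$ bounds in $\cp$, by lemma~\ref{big}(b). Now apply lemma~\ref{fib}.
\end{proof}

\begin{definition}
The {\em $n$th $k$-invariant} $\alpha_n(\ca)$ is the class of $\gamma_n$ in the homotopy category $\Ho(\dgcat\downarrow\PP_n(\ca))$.
\end{definition}

\begin{remark}\label{same}
On $\ca$, the dg functor $\gamma_n$ is the projection to $\PP_n(\ca)$ followed by $s$. It sends $h_z$ to $(0,[z])$ if $|z|=n+1$, and to $0$ if $|z|>n+1$. These are the values prescribed in the inductive definition of \cite[\S5]{Tabuada}. Since $\ca$ and the $h_z$ generate $P_n(\ca)$, the two dg functors are equal.
\end{remark}

\begin{theorem}\label{main}
The square
$$
\xymatrix@C=4pc{
P_{n+1}(\ca)\ar[d]_q\ar[r]^-{M_nq} & \PP_n(\ca)\ar[d]^s\\
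P_n(\ca)\ar@{->>}[r]_-{\gamma_n} & \PP_n(\ca)\ltimes\HH_{n+1}(\ca)[n+2]
}
$$
commutes and is homotopy cartesian, in $\dgcat$ and in $\dgcat\downarrow\PP_n(\ca)$. That is, $q$ and $\gamma_n$ form a homotopy fiber sequence in $\Ho(\dgcat\downarrow\PP_n(\ca))$.
\end{theorem}
\begin{proof}
By proposition~\ref{functor} and (M2), the homotopy pullback is the strict pullback, which is the dg subcategory $\cw=\ker\delta$ of $\cp$. It contains $\ca$, it coincides with $\cp$ outside degree $n+2$, and
$$\cw_{n+2}=\{f\in\cp_{n+2}\mid df\in d\ca_{n+2}\}\,.$$
We read off two facts.
\begin{itemize}
\item[(i)] We have $\cw_j=\ca_j$ for $j\leq n+1$, and $d\cw_{n+2}=d\ca_{n+2}$. Hence $\tau_{\leq n+1}\cw=\PP_{n+1}(\ca)$.
\item[(ii)] All cycles of $\cp_{n+2}$ and all morphisms of higher degree lie in $\cw$. Hence $\HH_j(\cw)=\HH_j(\cp)=0$ for $j\geq n+2$.
\end{itemize}
By lemma~\ref{trunc}, the projection
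\begin{equation}\label{rho}
\rho:\cw\longrightarrow\tau_{\leq n+1}\cw=\PP_{n+1}(\ca)
\end{equation}
is a trivial fibration.

In degrees at most $n+2$, the dg category $P_{n+1}(\ca)$ coincides with $\ca$ and $q$ is the inclusion. Therefore $q$ takes values in $\cw$, so the square commutes. For the same reason $\rho q=M_{n+1}$, as the common target vanishes in all higher degrees. Since $\rho$ and $M_{n+1}$ are quasi-equivalences, so is $q:P_{n+1}(\ca)\to\cw$.
\end{proof}

\section{Obstruction theory}
We now use the trivial fibration \eqref{rho} to lift dg functors through the small model.

Let $\cb$ be any cofibrant dg category and $F_n:\cb\to\PP_n(\ca)$ a dg functor. We regard $\cb$ as an object of $\dgcat\downarrow\PP_n(\ca)$ through $F_n$. Since $M_n$ is a trivial fibration, we can choose $G:\cb\to P_n(\ca)$ with $M_nG=F_n$.

\begin{definition}
The {\em obstruction class} $\omega_n(F_n)$ is the class of $\gamma_nG:\cb\to E_n(\ca)$ in $\Ho(\dgcat\downarrow\PP_n(\ca))$. It {\em vanishes} if it factors through $s$ in that category.
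\end{definition}

Both $\PP_n(\ca)$ and the weakly equivalent object $P_n(\ca)$ are terminal in this homotopy category. So $\omega_n(F_n)$ does not depend on $G$, and it vanishes if and only if it is the class of $sF_n$.

\begin{proposition}\label{step}
The class $\omega_n(F_n)$ vanishes if and only if there is a dg functor $F_{n+1}:\cb\to\PP_{n+1}(\ca)$ whose projection to $\PP_n(\ca)$ equals $F_n$.
\end{proposition}
\begin{proof}
Note first that $\rho$ followed by the projection $\PP_{n+1}(\ca)\to\PP_n(\ca)$ is the restriction of $M_n$ to $\cw$.

Suppose that $F_{n+1}$ exists. Lift it along the trivial fibration $\rho$ to a dg functor $G:\cb\to\cw\subset P_n(\ca)$. Then $M_nG=F_n$ and $\delta G=0$, so $\gamma_nG=sF_n$.

Conversely, suppose that $\omega_n(F_n)$ vanishes. Since $E_n(\ca)$ is fibrant over $\PP_n(\ca)$, (M3) gives a homotopy $K:I(\cb)\to E_n(\ca)$ with $Ki_0=\gamma_nG$ and $Ki_1=sF_n$. As $\gamma_n$ is a fibration, there is a lift $L$ in the square
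$$
\xymatrix@C=3.5pc{
\cb\ar[d]_{i_0}^{\sim}\ar[r]^-G & P_n(\ca)\ar@{->>}[d]^{\gamma_n}\\
I(\cb)\ar[r]_-K\ar@{-->}[ur]^L & E_n(\ca)\,.
}
$$
Then $\gamma_nLi_1=sF_n$. This says that $Li_1$ takes values in $\cw$ and that $M_nLi_1=F_n$. Take $F_{n+1}=\rho Li_1$.
\end{proof}

Starting from $F_0:\cb\to\HH_0(\ca)=\PP_0(\ca)$, we can thus choose a lift $F_{n+1}$ of $F_n$ each time that $\omega_n(F_n)$ vanishes.

\begin{theorem}\label{final}
Let $\cb$ be cofibrant and let $F_0:\cb\to\HH_0(\ca)$ be a dg functor. Suppose that the successive lifts can be chosen so that $\omega_n(F_n)$ vanishes for every $n\geq0$. Then there is a dg functor $F:\cb\to\ca$ whose projection to $\HH_0(\ca)$ equals $F_0$.
\end{theorem}
\begin{proof}
The $F_n$ are strictly compatible, so they define a dg functor from $\cb$ to $\lim_n\PP_n(\ca)=\ca$; see section~\ref{small}.
\end{proof}

If $\ca$ is only homologically connective, theorems~\ref{main} and~\ref{final} apply to $\tau_{\geq0}\ca\subset\ca$. By remark~\ref{connective}, this gives the two theorems of the introduction.

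\end{document}
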